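\documentclass{amsart}
\usepackage{amssymb}

\title{Weyl's dimension formula for subvarieties of the flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\L{\mathcal{L}}
\def\I{\mathcal{I}}
\def\D{\mathfrak{D}}
\def\m{\mathfrak{m}}
\def\id{\mathit{id}}
\def\ch{\mathit{ch}}
\def\Inv{\mathrm{Inv}}
\def\vol{\mathrm{vol}}
\def\dv{\mathrm{div}}
\def\DHm{\mathrm{DH}}

\begin{document}

\begin{abstract}
Weyl's formula identifies the dimension of an irreducible representation
$V_\lambda$ with the normalized degree of $G/B$ at the weight $\lambda+\rho$.
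We show that this identity is the equality case of two inequalities valid for
every normal subvariety of $G/B$. For Schubert varieties, they place the
dimension of a Demazure module between two values of the Postnikov-Stanley
polynomial, a weighted count of saturated chains in the Bruhat order.
We refine these bounds to characters, determine when the upper bound is
attained, and bound the K-theoretic Schubert structure constants in terms of the
cohomological ones. The results hold in all finite Lie types.
The proofs use the Frobenius morphism.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A dominant weight $\lambda$ of a complex semisimple group $G$ assigns two
numbers to a Schubert variety $X_w\subset G/B$: its degree, and the dimension
of the Demazure module $V_{\lambda,w}$. Postnikov and Stanley~\cite{PS} studied
the polynomial $\D_w(\lambda)$, which is the degree divided by $\ell(w)!$ and is
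a weighted sum over saturated chains in the Bruhat order. It is the leading
term of $\dim V_{\lambda,w}$. For the longest element $w_\circ$ the relation is
exact. The product formula for $\D_{w_\circ}$, see~\cite{Ste,PS}, turns Weyl's
dimension formula into
$$
\dim V_\lambda=\D_{w_\circ}(\lambda+\rho).
$$
In this paper we find what survives of this identity when $G/B$ is replaced by
a subvariety.

For a Schubert variety, we prove that
\begin{equation}
\D_w(\lambda+\delta)\ \leq\ \dim V_{\lambda,w}\ \leq\ \D_w(\lambda+\rho),
\label{eq:intro-demazure}
\end{equation}
for all $w$ and all dominant $\lambda$. Here $\delta$ is any dominant rational
weight whose Chevalley multiplicities on the edges just below $w$ are at
most~$1$. The choice $\delta=0$ is always allowed. For $w=w_\circ$ we may take
$\delta=\rho$, and the two bounds meet. The upper bound is attained exactly for
the longest elements of parabolic subgroups.

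Inequalities~(\ref{eq:intro-demazure}) are a special case of our main theorem,
in which no group acts on the variety. For any normal subvariety $X\subset G/B$
of dimension $d$, with canonical divisor $K_X$, it says that
\begin{equation}
\vol(\lambda-\rho-K_X)\ \leq\ d!\,\dim H^0(X,\L_\lambda)\ \leq\
\vol(\lambda+\rho),
\label{eq:intro-general}
\end{equation}
where $\vol$ is the volume of a divisor class on $X$. The right-hand side is a
$W$-harmonic polynomial in $\lambda+\rho$ determined by the cohomology class
of $X$. When $X=G/B$, we have $K_X=-2\rho$, and the two sides agree. When $X$ is
a Richardson variety, we obtain bounds in terms of the skew polynomials
$\D_{u,w}$ of~\cite{PS}.

For Demazure modules the comparison can be made one weight at a time. We show
that the Demazure character, convolved with the box spline of the inversions of
$w$, lies between two Duistermaat-Heckman measures. For $w=w_\circ$ this becomes
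Kirillov's character formula.

Several estimates for spaces of sections in terms of degrees are classical.
Koll\'ar and Matsusaka~\cite{KM} bound the error in the asymptotic Riemann-Roch
formula for an arbitrary polarized variety, and Chardin~\cite{Cha} bounds
Hilbert functions of subvarieties of projective space. These bounds are not
designed to be exact on $G/B$. In type $A$, Alexandersson and
Alhajjar~\cite{AA} conjectured that $\dim V_{n\lambda,w}$ is a polynomial in $n$
with nonnegative coefficients. For fundamental weights this follows from the
work of Ferroni, Morales, and Panova~\cite{FMP}; see also Jochemko and
Menon~\cite{JM}. The conjecture would imply that
$$
\D_w(\lambda)\leq\dim V_{\lambda,w}
\qquad\textrm{and}\qquad
\dim V_{n\lambda,w}\leq n^{\ell(w)}\dim V_{\lambda,w}.
$$
We prove both consequences in all types. Our method falls short of the
conjecture itself, which we leave open.

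One motivation for the polynomials $\D_{u,w}$ comes from the generalized
Littlewood-Richardson coefficients $c_{u,v}^w$. Hodges and Yin~\cite{HY}
recently gave a counting rule for these numbers in type $A$. Let $k_{u,v}^w$ be
their K-theoretic analogues, whose signs were determined by Brion~\cite{Br1}.
We do not give a rule for the $k_{u,v}^w$, but we deduce
from~(\ref{eq:intro-general}) the bound
$|k_{u,v}^w|\leq\sum_x c_{u,v}^x\,\D_{x,w}(2\rho)$.

Our starting point is the theorem of Andersen~\cite{And} and Haboush~\cite{Hab}
that, in characteristic $p$, the Frobenius pushforward of $\L_{(p-1)\rho}$ is
trivial. It supplies any $d$-dimensional subvariety with $p^d$ sections that
form a basis of the function field over the subfield of $p$-th powers.
Multiplication by these sections gives the upper bound, and pairing with them
through the Cartier operator gives the lower bound. Maps of both kinds are
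familiar. They occur in Mathieu's canonical splittings~\cite{Mat} and in the
work of Kumar and Littelmann~\cite{KL}, and the separation of Frobenius jets was
studied by Musta\c{t}\u{a} and Schwede~\cite{MS}. What we add is the use of a
whole basis at once, which makes both estimates exact for $G/B$.

The paper is organized as follows. Sections~\ref{sec:notations}
and~\ref{sec:richardson} fix the notation and collect known facts.
In Section~\ref{sec:frobenius}, we construct two injections in
characteristic~$p$. In Section~\ref{sec:subvarieties}, we prove the main
theorem. In Section~\ref{sec:dimensions}, we apply it to Richardson varieties
and Demazure modules. In Section~\ref{sec:characters}, we refine it to
characters, and in Section~\ref{sec:equality}, we settle the case of equality.
Section~\ref{sec:K} contains the application to K-theory, and
Section~\ref{sec:examples} contains examples.

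\section{Notations}
\label{sec:notations}

We mostly keep the notation of~\cite{PS}. The group $G$ is complex, semisimple,
and simply-connected, with a Borel subgroup $B$, a maximal torus $T\subset B$,
and the opposite Borel subgroup $B^-$. We write $\Phi^+$ and $\Phi^-$ for the
positive and negative roots, $\alpha_1,\dots,\alpha_r$ for the simple roots,
$\omega_1,\dots,\omega_r$ for the fundamental weights, and
$\rho=\omega_1+\cdots+\omega_r$. Let $\Lambda$ be the weight lattice and
$V=\Lambda\otimes\Q$. A vector $y\in V$ is {\it dominant\/} if all the numbers
$Y_i=(y,\alpha_i^\vee)$ are nonnegative. The dominant elements of $\Lambda$ form
the set $\Lambda^+$.

Let $W$ be the Weyl group, with length function $\ell$ and longest element
$w_\circ$. For $I\subseteq\{1,\dots,r\}$, let $W_I\subseteq W$ and
$P_I\subseteq G$ be the parabolic subgroups, and let $w_I$ be the longest
element of $W_I$. Put $\Inv(w)=\Phi^+\cap w\Phi^-$.

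A covering relation $x\lessdot xs_\alpha$ of the Bruhat order, where
$\alpha\in\Phi^+$, has the {\it Chevalley multiplicity\/}
$m_y(x,xs_\alpha)=(y,\alpha^\vee)$. For $u\leq w$ and $d=\ell(w)-\ell(u)$, the
{\it Postnikov-Stanley polynomial\/} is
$$
\D_{u,w}(y)=\frac1{d!}\sum_{u=x_0\lessdot\cdots\lessdot x_d=w}\
\prod_{i=1}^d m_y(x_{i-1},x_i).
$$
We set $\D_{u,w}=0$ if $u\not\leq w$, and $\D_w=\D_{\id,w}$.

Varieties are irreducible. For a Weil divisor $D$ on a normal projective
variety $X$ of dimension $d$, let $\Gamma(D)$ consist of $0$ and the rational
functions $g$ with $\dv(g)\geq -D$. Put $h^0(D)=\dim\Gamma(D)$. The
{\it volume\/} of $D$ is
$$
\vol(D)=\limsup_{n\to\infty}\frac{d!\,h^0(nD)}{n^d}.
$$
For a nef Cartier divisor, the volume is the intersection number $D^d$.
Consequently,
\begin{equation}
\vol(D)\geq N^d,\quad\textrm{if } D\sim_\Q N+E \textrm{ with $N$ nef and }
E\geq 0.
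\label{eq:vol-nef}
\end{equation}
If $X$ is a smooth complex variety and $\vol(D)>0$, then the upper limit is a
limit, and, for any divisor $D'$, we have $h^0(D'+nD)>0$ for all large $n$.
See~\cite[Sects.~1.4, 2.2, 11.4]{Laz}.

\section{Schubert and Richardson varieties}
\label{sec:richardson}

In this section, we list the standard facts that we need. They can be found
in~\cite{Br2,BK,BL,Ram}.
\smallskip

Let $X_w=\overline{BwB/B}$ and $X^u=\overline{B^-uB/B}$. Let
$\L_\lambda=G\times_B\C_{-\lambda}$. This line bundle is globally generated for
$\lambda\in\Lambda^+$, and $\L_{-2\rho}$ is the canonical bundle of $G/B$. The
{\it Demazure module\/} is $V_{\lambda,w}=H^0(X_w,\L_\lambda)^*$.

For $u\leq w$, the {\it Richardson variety\/} $X_w^u=X_w\cap X^u$ is normal of
dimension $d=\ell(w)-\ell(u)$. For $y\in V$, define two $\Q$-divisors on it:
$$
D^+_y=\sum_{u\leq x\lessdot w} m_y(x,w)\,X_x^u,
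\qquad
D^-_y=\sum_{u\lessdot x\leq w} m_y(u,x)\,X_w^x.
$$
Chevalley's formula says that, for $\lambda\in\Lambda$, both $D_\lambda^+$ and
$D_\lambda^-$ are divisors of the line bundle $\L_\lambda$. By induction on $d$,
it follows that
\begin{equation}
(D_y^+)^d=d!\,\D_{u,w}(y).
\label{eq:degree}
\end{equation}
Let $\partial^+$ and $\partial^-$ be the same two sums with all coefficients
replaced by $1$. The canonical divisor of $X_w^u$ is
\begin{equation}
K_{X_w^u}\sim-\partial^+-\partial^-.
\label{eq:canonical-richardson}
\end{equation}

When $u=\id$, we write $D_y=D_y^+$ and $\partial=\partial^+$. In this case
$\partial^-=D_\rho^-$, so~(\ref{eq:canonical-richardson}) becomes Ramanathan's
formula
\begin{equation}
K_{X_w}\sim-\partial-D_\rho.
\label{eq:canonical-schubert}
\end{equation}

Schubert varieties are defined over $\Z$. Over an algebraically closed field of
any characteristic, they are normal, Chevalley's formula
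and~(\ref{eq:canonical-schubert}) hold, and the character of $V_{\lambda,w}$,
for $\lambda\in\Lambda^+$, is the same as over $\C$;
see~\cite[Ch.~3]{BK} and~\cite{Ram}.

\section{The Frobenius morphism}
\label{sec:frobenius}

In this section, $X$ is a normal projective variety of dimension $d$ over an
algebraically closed field $k$ of characteristic $p>0$.
\smallskip

The function field $k(X)$ has degree $p^d$ over its subfield $k(X)^p$. Let us
call a Cartier divisor $R$ on $X$ {\it spanning\/} if $\Gamma((p-1)R)$ contains
a basis $e_1,\dots,e_{p^d}$ of $k(X)$ over $k(X)^p$. This property depends only
on the linear equivalence class of $R$.

The {\it Cartier operator\/} $C$ is an additive operator on rational $d$-forms
such that $C(g^p\xi)=g\,C(\xi)$; see~\cite[Sect.~1.3]{BK}. In local coordinates
$t_1,\dots,t_d$ at a smooth point, with $dt=dt_1\wedge\cdots\wedge dt_d$, it is
given by
\begin{equation}
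C(t^a\,dt)=
\left\{
\begin{array}{cl}
t^b\,dt&\textrm{if } a_i=p\,b_i+p-1\textrm{ for all } i,\\
0&\textrm{if there is no such } b\in\Z^d.
\end{array}
\right.
\label{eq:cartier}
\end{equation}
It preserves regularity at smooth points. Since $X$ is smooth in codimension
one, for any Weil divisor $E$ we have
\begin{equation}
\dv(\xi)\geq-pE\quad\Longrightarrow\quad
C(\xi)=0\ \textrm{ or }\ \dv(C(\xi))\geq-E.
\label{eq:cartier-poles}
\end{equation}
Fix a nonzero rational $d$-form $\eta$, let $K_X=\dv(\eta)$, and define
$\tau:k(X)\to k(X)$ by $C(g\eta)=\tau(g)\,\eta$.

\begin{proposition}
Let $R$ be spanning, with a basis $e_i\in\Gamma((p-1)R)$ as above. For any Weil
divisor $D$, the following maps are well defined and injective:
$$
\begin{array}{ll}
\Gamma\big(pD-(p-1)(K_X+R)\big)\longrightarrow\Gamma(D)^{\oplus p^d},
& g\longmapsto\big(\tau(g\,e_i)\big)_i,\\[.1in]
\Gamma(D)^{\oplus p^d}\longrightarrow\Gamma\big(pD+(p-1)R\big),
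& (g_i)_i\longmapsto\sum_i g_i^p\,e_i.
\end{array}
$$
In particular,
\begin{equation}
h^0\big(pD-(p-1)(K_X+R)\big)\ \leq\ p^d\,h^0(D)\ \leq\
h^0\big(pD+(p-1)R\big).
\label{eq:char-p}
\end{equation}
\label{prop:injections}
\end{proposition}

\begin{proof}
The second map lands in the stated space by the definition of $\Gamma$. It is
injective because the $e_i$ are independent over $k(X)^p$.

Let $g\ne0$ lie in the source of the first map. Then
$$
\dv(g\,e_i\,\eta)\geq -pD+(p-1)(K_X+R)-(p-1)R+K_X=-p\,(D-K_X).
$$
By~(\ref{eq:cartier-poles}), the form $\tau(ge_i)\,\eta$ is zero or has divisor
at least $-D+K_X$. Thus $\tau(ge_i)\in\Gamma(D)$. Suppose that $\tau(ge_i)=0$
for all $i$. Any $h\in k(X)$ can be written as $h=g\sum h_i^p\,e_i$, and then
$\tau(h)=\sum h_i\,\tau(ge_i)=0$. This contradicts~(\ref{eq:cartier}), so the
first map is injective.

Both maps are semilinear with respect to automorphisms of $k$. Hence we may
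compare dimensions, which gives~(\ref{eq:char-p}).
\end{proof}

Let $F$ denote the absolute Frobenius morphism. The next result is the only
special property of the flag manifold used in our main theorem.

\begin{theorem}
{\rm (Andersen~\cite{And}, Haboush~\cite{Hab})} \
On $G/B$ over the field $k$, the vector bundle $F_*\L_{(p-1)\rho}$ is trivial.
\label{th:AH}
\end{theorem}

For a closed point $x$, let $\m_x^{[p]}\subset\O_x$ be the ideal generated by
the $p$-th powers of the elements of the maximal ideal.

\begin{lemma}
Let $f:X\to G/B$ be a morphism whose differential is injective at a smooth point
$x\in X$, and let $R$ be a divisor of $f^*\L_\rho$ whose support avoids $x$.
Then the map $\Gamma((p-1)R)\to\O_x/\m_x^{[p]}$ is surjective. Any lift of a
$k$-basis of $\O_x/\m_x^{[p]}$ is a basis of $k(X)$ over $k(X)^p$. In
particular, $R$ is spanning.
\label{lem:spanning}
\end{lemma}

\begin{proof}
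Let $z=f(x)$. After trivializing $\L_\rho$ near $z$, the fiber of
$F_*\L_{(p-1)\rho}$ at $z$ becomes $\O_z/\m_z^{[p]}$. By Theorem~\ref{th:AH},
the global sections of $\L_{(p-1)\rho}$ surject onto it. The homomorphism
$\O_z/\m_z^{[p]}\to\O_x/\m_x^{[p]}$ of Artinian local algebras is surjective on
cotangent spaces, and so it is surjective. This proves the first claim.

The ring $\O_x$ is a finite module over the local ring $\O_x^p$, and its fiber
$\O_x/\m_x^{[p]}$ has dimension $p^d$. By Nakayama's lemma, a lifted basis
generates this module. Its $p^d$ elements therefore span $k(X)$ over $k(X)^p$,
and form a basis.
\end{proof}

\section{Subvarieties of the flag manifold}
\label{sec:subvarieties}

We now return to the complex numbers and prove the main theorem.

\begin{theorem}
Let $X$ be a normal complex projective variety of dimension $d$. Let
$f:X\to G/B$ be a morphism that is generically finite onto its image, and let
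$R$ be a divisor of $f^*\L_\rho$.

{\rm (1)} For any Weil divisor $D$ on $X$, we have
$$
\vol(D-K_X-R)\leq d!\,h^0(D).
$$

{\rm (2)} For any Cartier divisor $D$ on $X$ such that $D+R$ is nef, we have
$$
d!\,h^0(D)\leq (D+R)^d.
$$
\label{th:main}
\end{theorem}

\begin{proof}
Put $M=D-K_X-R$. Let us first reduce to the case when $X$ is smooth. Take a
projective resolution $\pi:Y\to X$, and choose $K_Y$ with $\pi_*K_Y=K_X$.
Part~(2) for $D$ is the same statement as part~(2) for $\pi^*D$. For part~(1),
choose a Cartier divisor $M'\geq M$ on $X$. Let $M_Y$ be the strict transform of
$M$ plus the exceptional part of $\pi^*M'$. Then
$\Gamma(nM)\subseteq\Gamma(nM_Y)$ for all $n\geq1$, so $\vol(M)\leq\vol(M_Y)$.
The divisor $D_Y=M_Y+K_Y+\pi^*R$ satisfies $\pi_*D_Y=D$, so
$h^0(D_Y)\leq h^0(D)$. Thus part~(1) for $D_Y$ implies part~(1) for $D$.

Assume that $X$ is smooth. The variety $X$, the map $f$, and the line bundle
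$\O(D)$ have models over a finitely generated subring $A\subset\C$. After
inverting an element of $A$, we may assume that the model of $X$ is smooth and
projective over $A$, and that every geometric point $s$ of $\mathrm{Spec}\,A$
has the following properties. The fiber $X_s$ is connected, the differential of
$f_s$ is injective at some point, and $h^0(X_s,D)=h^0(X,D)$. There are such
points $s$ in every sufficiently large characteristic $p$. By
Lemma~\ref{lem:spanning}, inequalities~(\ref{eq:char-p}) hold on these fibers.

(1) We may assume that $\vol(M)>0$. Fix $n_0$ with $h^0(D+n_0M)>0$. Notice that
$pD-(p-1)(K_X+R)=D+(p-1)M$. For a large prime $p$ and a point $s$ of
characteristic $p$, we get
$$
h^0\big(X,(p-1-n_0)M\big)\leq h^0\big(X,D+(p-1)M\big)
\leq h^0\big(X_s,D+(p-1)M\big)\leq p^d\,h^0(X,D).
$$
The second inequality is semicontinuity, and the third is~(\ref{eq:char-p}).
Divide by $p^d/d!$ and let $p\to\infty$.

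(2) We may assume that $h^0(D)>0$. Fix an effective ample divisor $H$ and an
integer $n\geq1$. The divisor $N=n(D+R)+H$ is ample. Enlarging $A$, we may
assume that $H$ is effective and $N$ is ample on a fiber $X_s$ of some
characteristic $p>0$. Keep this fiber fixed. The divisors $D_j=p^j(D+R)-R$
satisfy $D_0=D$ and $D_{j+1}=pD_j+(p-1)R$. Each of $D$, $R$, and $H$ has a
nonzero section on $X_s$. Applying~(\ref{eq:char-p}) $j$ times, we obtain
$$
p^{jd}\,h^0(X,D)\leq h^0(X_s,D_j)\leq h^0\big(X_s,\lceil p^j/n\rceil\,N\big).
$$
As $j\to\infty$, the right-hand side is asymptotic to $(p^j/n)^d\,N^d/d!$. The
number $N^d$ is the same on $X_s$ and on $X$. Hence
$d!\,h^0(D)\leq(D+R+H/n)^d$. It remains to let $n\to\infty$.
\end{proof}

For a normal subvariety $X\subset G/B$ and a divisor $D$ of $\L_\lambda$, this
is~(\ref{eq:intro-general}). The upper bound does not require normality.

\begin{corollary}
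Let $X\subset G/B$ be any closed subvariety, with class
$[X]=\sum_w a_w\,[X_w]$. For any $\lambda\in\Lambda^+$, we have
$$
\dim H^0(X,\L_\lambda)\leq\sum_w a_w\,\D_w(\lambda+\rho).
$$
\label{cor:any-subvariety}
\end{corollary}

\begin{proof}
Sections on $X$ inject into sections on its normalization. Apply
Theorem~\ref{th:main}(2) to the normalization and use~(\ref{eq:degree}).
\end{proof}

\section{Dimensions of Demazure modules}
\label{sec:dimensions}

In this section, we express both bounds through chains in the Bruhat order.

\begin{theorem}
Let $u\leq w$ and $\lambda\in\Lambda^+$. Let $\delta,\delta'\in V$ be such that
$$
m_\delta(x,w)\leq1\ \textrm{ for } u\leq x\lessdot w,
\qquad
m_{\delta'}(u,x)\leq1\ \textrm{ for } u\lessdot x\leq w,
$$
and $\lambda+\delta+\delta'-\rho$ is dominant. Then
$$
\D_{u,w}(\lambda+\delta+\delta'-\rho)\ \leq\ \dim H^0(X_w^u,\L_\lambda)\ \leq\
\D_{u,w}(\lambda+\rho).
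$$
The upper bound holds for every $\lambda\in\Lambda^+$.
\label{th:richardson}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:main} to $X=X_w^u$, $D=D_\lambda^+$, and $R=D_\rho^+$.
Part~(2) and~(\ref{eq:degree}) give the upper bound.
By~(\ref{eq:canonical-richardson}) and Chevalley's formula,
$$
D-K_X-R\ \sim_\Q\ D^+_{\lambda+\delta+\delta'-\rho}
+(\partial^+-D_\delta^+)+(\partial^--D^-_{\delta'}).
$$
By our assumptions, the first summand is nef and the other two are effective.
The lower bound now follows from part~(1), (\ref{eq:vol-nef}),
and~(\ref{eq:degree}).
\end{proof}

Let us say that $\delta\in V$ is {\it $w$-small\/} if $m_\delta(x,w)\leq1$ for
all $x\lessdot w$, that is, if $D_\delta\leq\partial$. The zero weight and the
minuscule weights are $w$-small for every $w$. So is $\rho/m$, where $m$ is the
largest height of a coroot.

\begin{corollary}
Let $w\in W$ and $\lambda\in\Lambda^+$. If $\delta$ is $w$-small and
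$\lambda+\delta$ is dominant, then
$$
\D_w(\lambda+\delta)\ \leq\ \dim V_{\lambda,w}\ \leq\ \D_w(\lambda+\rho).
$$
\label{cor:demazure}
\end{corollary}

\begin{proof}
Take $u=\id$ and $\delta'=\rho$ in Theorem~\ref{th:richardson}.
\end{proof}

The polynomial $\D_w$ has nonnegative coefficients in the variables $Y_i$. Thus,
if $\lambda-t\rho$ is dominant for some $t>0$, then
$$
1\ \leq\ \frac{\dim V_{\lambda,w}}{\D_w(\lambda)}\ \leq\
\left(1+\frac1t\right)^{\ell(w)}.
$$
This is an effective form of the limit formula~\cite[Proposition~9.1]{PS}.
The two bounds also transfer inequalities between degrees to dimensions.

\begin{corollary}
Let $\ell=\ell(w)>0$. For any $\lambda,\mu\in\Lambda^+$, we have
$$
(\dim V_{\lambda+\mu+2\rho,\,w})^{1/\ell}\ \geq\
(\dim V_{\lambda,w})^{1/\ell}+(\dim V_{\mu,w})^{1/\ell}.
$$
\end{corollary}

\begin{proof}
By the Khovanskii-Teissier inequalities~\cite[Sect.~1.6]{Laz}, the function
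$\D_w^{1/\ell}$ is superadditive on dominant weights. Apply this to
$\lambda+\rho$ and $\mu+\rho$, and use Corollary~\ref{cor:demazure} with
$\delta=0$.
\end{proof}

\section{Demazure characters}
\label{sec:characters}

In this section, we keep track of the torus action in
Proposition~\ref{prop:injections}.
\smallskip

Fix $w\in W$, and let $\ell=\ell(w)$. For $\lambda\in\Lambda^+$ and $n\geq1$,
define the following elements of the group ring $\Z[\Lambda]$:
$$
H_\lambda=e^{-w\lambda}\,\ch(V_{\lambda,w}),
\qquad
B_n=\prod_{\beta\in\Inv(w)}\big(1+e^\beta+\cdots+e^{(n-1)\beta}\big).
$$
Let $\psi^n$ be the ring endomorphism $e^\mu\mapsto e^{n\mu}$. Inequalities in
$\Z[\Lambda]$ are understood coefficient by coefficient.

\begin{theorem}
Let $\lambda\in\Lambda^+$, and let $\delta\in\Lambda$ be a $w$-small weight such
that $\lambda+\delta$ is dominant. For every integer $n\geq1$, we have
$$
H_{n\lambda+(n-1)\delta}\ \leq\ B_n\cdot\psi^n(H_\lambda)\ \leq\
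H_{n\lambda+(n-1)\rho}.
$$
\label{th:characters}
\end{theorem}

\begin{proof}
The weight $n\lambda+(n-1)\delta=\lambda+(n-1)(\lambda+\delta)$ is dominant, so
all the terms are defined. Suppose first that $n=p$ is a prime. Since the
characters do not depend on the field, we may work over an algebraically closed
field $k$ of characteristic $p$.

The open cell $BwB/B\subset X_w$ is an affine space with origin $wB$. It has
coordinates $t_\beta$, $\beta\in\Inv(w)$, of $T$-weights $-\beta$. Grade the
polynomial ring $k[t]$ by $\deg t_\beta=\beta$. If a divisor $D$ is supported on
$\partial$, then $\Gamma(D)$ is a $T$-stable, hence graded, subspace of $k[t]$.
For $\mu\in\Lambda^+$, the section of $\L_\mu$ with divisor $D_\mu$ does not
vanish at $wB$, and has weight $-w\mu$. Dividing by this section, we see that
$H_\mu$ is the Hilbert series of $\Gamma(D_\mu)$.

Let $\eta=\bigwedge dt_\beta$. Its divisor is supported on $\partial$, and is
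linearly equivalent to $-\partial-D_\rho$ by~(\ref{eq:canonical-schubert}). All
units of $k[t]$ are constants, so $\dv(\eta)=-\partial-D_\rho$. Take $R=D_\rho$.
Lemma~\ref{lem:spanning}, at the point $wB$, says that the graded map
$$
\Gamma((p-1)D_\rho)\longrightarrow k[t]\big/\big(t_\beta^p\mid\beta\in\Inv(w)\big)
$$
is surjective. Lift each monomial $t^a$, $0\leq a_\beta<p$, to a homogeneous
element $e_a$ of degree $\sum a_\beta\,\beta$.
Proposition~\ref{prop:injections}, for this basis, gives injections
$$
\Gamma\big(pD_\lambda+(p-1)\partial\big)\longrightarrow
\bigoplus_a\Gamma(D_\lambda)\longrightarrow
\Gamma\big(D_{p\lambda+(p-1)\rho}\big).
$$
The space on the left contains $\Gamma(D_{p\lambda+(p-1)\delta})$, because
$D_\delta\leq\partial$.

The second map sends an element of degree $\gamma'$ in the summand $a$ to an
element of degree $p\gamma'+\sum a_\beta\,\beta$. This gives the upper bound.
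Now let $g$ be homogeneous of degree $\gamma$ in the space on the left.
By~(\ref{eq:cartier}), the polynomial $\tau(g\,e_a)$ is zero or is homogeneous
of degree $\gamma'$, where
$$
\gamma=p\,\gamma'+\sum_{\beta}(p-1-a_\beta)\,\beta.
$$
The substitution $a_\beta\mapsto p-1-a_\beta$ permutes the index set. So the
first map gives the lower bound.

We obtain the general case by induction on the number of prime factors of $n$.
Let $\lambda_n=n\lambda+(n-1)\delta$. Both $\lambda_n$ and
$\lambda_n+\delta=n(\lambda+\delta)$ are dominant, and
$\lambda_{pn}=p\lambda_n+(p-1)\delta$. Since $B_{pn}=B_p\,\psi^p(B_n)$, we get
$$
H_{\lambda_{pn}}\leq B_p\,\psi^p(H_{\lambda_n})\leq
B_p\,\psi^p\big(B_n\,\psi^n(H_\lambda)\big)=B_{pn}\,\psi^{pn}(H_\lambda).
$$
The same computation, with $\rho$ in place of $\delta$ and the inequalities
reversed, gives the upper bound.
\end{proof}

Taking $\delta=0$ and adding up the coefficients, we obtain the following
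statement.

\begin{corollary}
For $\lambda\in\Lambda^+$ and $n\geq1$, we have
$$
\dim V_{n\lambda,w}\ \leq\ n^{\ell}\,\dim V_{\lambda,w}\ \leq\
\dim V_{n\lambda+(n-1)\rho,\,w}.
$$
\label{cor:growth}
\end{corollary}

Let us view an element $\sum c_\gamma\,e^\gamma$ as the measure on
$\Lambda\otimes\R$ with mass $c_\gamma$ at $\gamma$. For $\mu\in\Lambda^+$, the
images of the measures $n^{-\ell}H_{n\mu}$ under the maps
$\gamma\mapsto\gamma/n$ converge weakly as $n\to\infty$; see~\cite{BP}. The
limit $\DHm_\mu$ is the {\it Duistermaat-Heckman measure\/} of $(X_w,\L_\mu)$,
translated by $-w\mu$. Its total mass is $\D_w(\mu)$. The {\it box spline\/}
$B_\infty$ is the image of the Lebesgue measure on the cube $[0,1]^{\Inv(w)}$
under the map $a\mapsto\sum a_\beta\,\beta$.

\begin{corollary}
Under the assumptions of Theorem~\ref{th:characters}, we have the inequalities
of measures
$$
\DHm_{\lambda+\delta}\ \leq\ B_\infty*H_\lambda\ \leq\ \DHm_{\lambda+\rho}.
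$$
\end{corollary}

\begin{proof}
For $\mu,\nu\in\Lambda^+$, we have $H_\mu\leq H_{\mu+\nu}$, because
$D_\nu\geq0$. Hence Theorem~\ref{th:characters} implies that
$H_{(n-1)(\lambda+\delta)}\leq B_n\,\psi^n(H_\lambda)\leq H_{n(\lambda+\rho)}$.
Multiply by $n^{-\ell}$, apply $\gamma\mapsto\gamma/n$, and pass to the limit.
\end{proof}

\section{The case of equality}
\label{sec:equality}

\begin{theorem}
For $w\in W$, the following conditions are equivalent:
\begin{enumerate}
\item $\dim V_{\lambda,w}=\D_w(\lambda+\rho)$ for some $\lambda\in\Lambda^+$;
\item $\dim V_{\lambda,w}=\D_w(\lambda+\rho)$ for all $\lambda\in\Lambda^+$;
\item $w=w_I$ for some $I\subseteq\{1,\dots,r\}$.
\end{enumerate}
\label{th:equality}
\end{theorem}

\begin{proof}
The elements covered by $w_I$ are the $w_Is_i$, $i\in I$. Thus $\rho$ is
$w_I$-small, and Corollary~\ref{cor:demazure} shows that (3) implies (2).
Clearly, (2) implies (1).

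Assume (1), with $\ell=\ell(w)>0$, and let $\mu=\lambda+\rho$. By
Corollaries~\ref{cor:growth} and~\ref{cor:demazure},
$$
n^\ell\,\D_w(\mu)=n^\ell\dim V_{\lambda,w}\leq\dim V_{n\mu-\rho,\,w}
\leq\D_w(n\mu)=n^\ell\,\D_w(\mu),
$$
for all $n\geq1$. The line bundle $\L_\mu$ is ample, so the polynomial
$\chi(X_w,\L_{n\mu-\rho})$ equals $n^\ell\,\D_w(\mu)$. By the Riemann-Roch
formula on a normal variety and~(\ref{eq:canonical-schubert}), the coefficient
of $n^{\ell-1}$ in this polynomial is
$$
\frac{D_\mu^{\ell-1}\cdot(-D_\rho-\frac12K_{X_w})}{(\ell-1)!}
=\frac{D_\mu^{\ell-1}\cdot(\partial-D_\rho)}{2\,(\ell-1)!}
=\frac12\sum_{x\lessdot w}\big(1-m_\rho(x,w)\big)\,\D_x(\mu).
$$
This sum must vanish, while $m_\rho(x,w)\geq1$ and $\D_x(\mu)>0$. Hence
$m_\rho(x,w)=1$ for all $x\lessdot w$. In other words, each such $x$ has the
form $ws_i$, where $i$ belongs to the descent set $I=\{i\mid ws_i<w\}$.

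For $j\notin I$, we now have $D_{\omega_j}=0$, so $\L_{\omega_j}$ is trivial on
$X_w$. It has degree $1$ on the curve $X_{s_j}$, and therefore $s_j\not\leq w$.
Thus $w\in W_I$. Since every $i\in I$ is a descent of $w$, we conclude that
$w=w_I$.
\end{proof}

\begin{corollary}
A closed subvariety $X\subset G/B$ of dimension $d$ has degree at least $d!$
with respect to $\L_\rho$. Equality holds if and only if $X$ is a fiber of one
of the projections $G/B\to G/P_I$.
\end{corollary}

\begin{proof}
We may assume that $d>0$. Write $[X]=\sum a_w[X_w]$, where the $a_w$ are
nonnegative integers. The degree is $d!\sum a_w\,\D_w(\rho)$. By
Corollary~\ref{cor:demazure} and Theorem~\ref{th:equality} for $\lambda=0$, we
have $\D_w(\rho)\geq1$, with equality exactly for the elements $w_I$. So the
degree is at least $d!$, and equals $d!$ if and only if $[X]=[X_{w_I}]$ for some
$I$. The fibers of $G/B\to G/P_I$ have this class. Conversely, if $X$ has this
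class, then $c_1(\L_{\omega_j})\,c_1(\L_\rho)^{d-1}$ vanishes on $X$ for all
$j\notin I$. Thus $X$ maps to a point of $G/P_I$. It has the dimension of a
fiber, so it is a fiber.
\end{proof}

\section{Structure constants in K-theory}
\label{sec:K}

In this section, we apply the upper bound to triple intersections of Schubert
varieties.
\smallskip

Let $\sigma_u=[X^u]\in H^*(G/B)$ and $\gamma_u=[\O_{X^u}]\in K(G/B)$. Define the
structure constants by
$$
\sigma_u\cdot\sigma_v=\sum_w c_{u,v}^w\,\sigma_w,
\qquad
\gamma_u\cdot\gamma_v=\sum_w k_{u,v}^w\,\gamma_w.
$$

\begin{theorem}
For any $u,v,w\in W$, we have
$$
|k_{u,v}^w|\ \leq\ \sum_{x\in W}c_{u,v}^x\,\D_{x,w}(2\rho).
$$
Equivalently, $|k_{u,v}^w|$ is at most the coefficient of $\sigma_w$ in
$e^{c_1(G/B)}\,\sigma_u\,\sigma_v$.
\end{theorem}

\begin{proof}
Let $d=\ell(w)-\ell(u)-\ell(v)$. Let $Z_1,Z_2,Z_3$ be general translates of
$X^u,X^v,X_w$, and let $Z=Z_1\cap Z_2\cap Z_3$. Let $E_i$ be the intersection
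of $Z$ with the boundary of $Z_i$, and let $\I\subset\O_Z$ be the ideal sheaf
of $E_3$. We use the following results of Brion~\cite{Br1}; see
also~\cite[Sect.~4]{Br2}. The scheme $Z$ is empty, or is normal and
Cohen-Macaulay of pure dimension $d$. We have $k_{u,v}^w=\chi(Z,\I)$, and
$H^i(Z,\I)=0$ for $i<d$. Thus, by Serre duality,
$$
|k_{u,v}^w|=\dim\mathrm{Hom}(\I,\omega_Z).
$$

Let $Z^\circ\subset Z$ be the set of points at which all three $Z_i$ are smooth.
By Kleiman's theorem, the intersection is transverse along $Z^\circ$, and the
complement of $Z^\circ$ has codimension at least two in $Z$. Adjunction
and~(\ref{eq:canonical-schubert}) give
$$
\omega_{Z^\circ}\simeq
\omega_{Z_1}\otimes\omega_{Z_2}\otimes\omega_{Z_3}\otimes\omega_{G/B}^{-2}
\simeq\L_\rho(-E_1-E_2-E_3).
$$
Since $\omega_Z$ is torsion-free and $Z$ is normal, we obtain
$$
\mathrm{Hom}(\I,\omega_Z)\subseteq H^0\big(Z^\circ,\L_\rho(-E_1-E_2)\big)
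\subseteq H^0(Z^\circ,\L_\rho)=H^0(Z,\L_\rho).
$$
Apply Corollary~\ref{cor:any-subvariety}, with $\lambda=\rho$, to each component
of $Z$. It bounds the dimension of the last space by
$$
\frac1{d!}\int_{X_w}\sigma_u\,\sigma_v\,c_1(\L_{2\rho})^d
=\sum_x c_{u,v}^x\,\D_{x,w}(2\rho),
$$
where we used~(\ref{eq:degree}). The second form of the bound follows from
$c_1(G/B)=c_1(\L_{2\rho})$.
\end{proof}

\section{Examples}
\label{sec:examples}

We write $Y_i=(\lambda,\alpha_i^\vee)$. The first three examples are of
type $A$.

\begin{example}
Let $w=s_1s_2\in S_3$. Then $\D_w=Y_1Y_2+Y_2^2/2$, and $\omega_2$ is $w$-small.
The three terms in Corollary~\ref{cor:demazure} are
$$
(Y_2+1)\Big(Y_1+\frac{Y_2+1}2\Big)\leq
(Y_2+1)\Big(Y_1+\frac{Y_2+2}2\Big)\leq
(Y_2+1)\Big(Y_1+\frac{Y_2+3}2\Big).
$$
Put $a=e^{\alpha_1}$ and $b=e^{\alpha_1+\alpha_2}$. For $\lambda=0$ and $n=2$,
Theorem~\ref{th:characters} reads
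$$
1+a+b\ \leq\ (1+a)(1+b)\ \leq\ 1+a+a^2+b+ab.
$$
\end{example}

\begin{example}
Let $w=s_1\cdots s_r$ be the long cycle. By~\cite[Sect.~18]{PS}, we have
$\D_w=\frac1{r!}P_r(Y_r,\dots,Y_1)$, where $P_r$ is the parking polynomial. The
multiplicities of the edges below $w$ are $Y_k+\cdots+Y_r$, so $\omega_r$ is
$w$-small. We get
$$
P_r(Y_r+1,Y_{r-1},\dots,Y_1)\ \leq\ r!\,\dim V_{\lambda,w}\ \leq\
P_r(Y_r+1,Y_{r-1}+1,\dots,Y_1+1).
$$
\end{example}

\begin{example}
Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition, and let
$b_1\leq\cdots\leq b_n$ satisfy $i\leq b_i\leq n$. The sequence $b$ corresponds
to a $312$-avoiding permutation $w$, for which both $\D_w$ and
$\dim V_{\lambda,w}$ are determinants; see~\cite[Sect.~14]{PS}.
Corollary~\ref{cor:demazure} becomes
$$
\det\left(\frac{\lambda_i^{\,b_i-j}}{(b_i-j)!}\right)\ \leq\
\det\left(\binom{\lambda_i+b_i-i}{b_i-j}\right)\ \leq\
\det\left(\frac{(\lambda_i+n-i)^{b_i-j}}{(b_i-j)!}\right),
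$$
where $1\leq i,j\leq n$ and the entries with $j>b_i$ are zero.
\end{example}

\begin{example}
Let $G=(SL_2)^d$, so that $G/B=(\mathbb{P}^1)^d$. For a lattice polytope
$P\subset\R^d$, let $X$ be the toric variety of $P+[0,1]^d$. It maps
birationally onto $G/B$, and $P$ defines a nef divisor on it.
Theorem~\ref{th:main}(2) gives
$$
\#(P\cap\Z^d)\leq\mathrm{Vol}\big(P+[0,1]^d\big).
$$
This is the elementary estimate obtained by attaching a unit cube to each
lattice point. For a general group, the weight $\rho$ plays the role of the
cube.
\end{example}

\begin{thebibliography}{FMP}

\bibitem[AA]{AA} P.~Alexandersson, E.~Alhajjar:
Ehrhart positivity and Demazure characters, in {\it Algebraic and Geometric
Combinatorics on Lattice Polytopes}, World Scientific, 2019, 56--71.

\bibitem[And]{And} H.~H.~Andersen:
The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$,
{\it Ann.\ of Math.} {\bf 112} (1980), 113--121.

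\bibitem[Br1]{Br1} M.~Brion:
Positivity in the Grothendieck group of complex flag varieties,
{\it J.~Algebra} {\bf 258} (2002), 137--159.

\bibitem[Br2]{Br2} M.~Brion:
Lectures on the geometry of flag varieties, in {\it Topics in Cohomological
Studies of Algebraic Varieties}, Birkh\"auser, 2005, 33--85.

\bibitem[BK]{BK} M.~Brion, S.~Kumar:
{\it Frobenius Splitting Methods in Geometry and Representation Theory},
Birkh\"auser, 2005.

\bibitem[BL]{BL} M.~Brion, V.~Lakshmibai:
A geometric approach to standard monomial theory,
{\it Represent.\ Theory} {\bf 7} (2003), 651--680.

\bibitem[BP]{BP} M.~Brion, C.~Procesi:
Action d'un tore dans une vari\'et\'e projective, in {\it Operator Algebras,
Unitary Representations, Enveloping Algebras, and Invariant Theory},
Birkh\"auser, 1990, 509--539.

\bibitem[Cha]{Cha} M.~Chardin:
Une majoration de la fonction de Hilbert et ses cons\'equences pour
l'interpolation alg\'ebrique,
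{\it Bull.\ Soc.\ Math.\ France} {\bf 117} (1989), 305--318.

\bibitem[FMP]{FMP} L.~Ferroni, A.~H.~Morales, G.~Panova:
Skew shapes, Ehrhart positivity and beyond, arXiv:2503.16403.

\bibitem[Hab]{Hab} W.~J.~Haboush:
A short proof of the Kempf vanishing theorem,
{\it Invent.\ Math.} {\bf 56} (1980), 109--112.

\bibitem[HY]{HY} R.~Hodges, H.~Yin:
The weight of three flags, arXiv:2612.45309.

\bibitem[JM]{JM} K.~Jochemko, K.~Menon:
Ehrhart positivity for marked order polytopes, arXiv:2604.08394.

\bibitem[KM]{KM} J.~Koll\'ar, T.~Matsusaka:
Riemann-Roch type inequalities,
{\it Amer.\ J.\ Math.} {\bf 105} (1983), 229--252.

\bibitem[KL]{KL} S.~Kumar, P.~Littelmann:
Algebraization of Frobenius splitting via quantum groups,
{\it Ann.\ of Math.} {\bf 155} (2002), 491--551.

\bibitem[Laz]{Laz} R.~Lazarsfeld:
{\it Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[Mat]{Mat} O.~Mathieu:
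Filtrations of $G$-modules,
{\it Ann.\ Sci.\ \'Ecole Norm.\ Sup.} {\bf 23} (1990), 625--644.

\bibitem[MS]{MS} M.~Musta\c{t}\u{a}, K.~Schwede:
A Frobenius variant of Seshadri constants,
{\it Math.\ Ann.} {\bf 358} (2014), 861--878.

\bibitem[PS]{PS} A.~Postnikov, R.~P.~Stanley:
Chains in the Bruhat order,
{\it J.~Algebraic Combin.} {\bf 29} (2009), 133--174.

\bibitem[Ram]{Ram} A.~Ramanathan:
Equations defining Schubert varieties and Frobenius splitting of diagonals,
{\it Publ.\ Math.\ IH\'ES} {\bf 65} (1987), 61--90.

\bibitem[Ste]{Ste} J.~R.~Stembridge:
A weighted enumeration of maximal chains in the Bruhat order,
{\it J.~Algebraic Combin.} {\bf 15} (2002), 291--301.

\end{thebibliography}

\end{document}
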